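\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\tQC}{\widetilde{\mathrm{QC}}}
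\newcommand{\QH}{\mathrm{QH}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\Pin}{\mathrm{Pin}^{\pm}}

\title{Rabinowitz Floer homology of Legendrian lifts\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a closed monotone Lagrangian submanifold with minimal Maslov number $N_L>2$, and let $\cL$ be a $d$-fold Legendrian lift of $L$ to a prequantization bundle. Bae, Kang, and Kim constructed the Rabinowitz Floer homology of $\cL$ and identified its $\Z_d$-equivariant version with the quantum homology of $L$. We give a simpler proof of their theorem. The Floer curves over a given holomorphic disk are the solutions of one scalar elliptic equation, which we solve using the maximum principle and Harnack's inequality. The Floer complex then inherits all of its algebraic properties from the base, and SFT compactness is not needed. The proof also gives the ring isomorphism without their additional assumption on $N_L$.
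\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi:Y\to\Sigma$ be a prequantization bundle over a closed connected symplectic manifold $(\Sigma,\omega)$. Thus $Y$ is a principal $\R/\Z$-bundle with a connection form $\alpha$ such that $\dd\alpha=\pi^*\omega$, and the flow $\phi_R^t$ of the Reeb vector field $R$ is the circle action. Let $L\subset\Sigma$ be a closed connected Lagrangian submanifold of dimension $n$ which is monotone, so that $\mu_L=2\tau_\Sigma\omega$ on $\pi_2(\Sigma,L)$ for some $\tau_\Sigma>0$. We work under the two hypotheses of \cite{BKK26}.
\begin{enumerate}[(C1)]
\item The holonomy group of $\alpha$ along $L$ is $\Z_d\subset\R/\Z$ for some $d\geq1$.
\item The minimal Maslov number satisfies $N_L>2$.
\end{enumerate}
By (C1), there is a connected Legendrian submanifold $\cL\subset Y$ covering $L$ with deck group $\Z_d$. We fix a relative $\Pin$-structure $\sigma$ on $L$. Pulling it back and adding a trivial line gives a relative $\Pin$-structure $\tilde\sigma$ on $\R\times\cL\subset\R\times Y$.

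The Rabinowitz Floer homology $\RFH_*(\cL^{\tilde\sigma})$ counts Floer curves in the symplectization $\R\times Y$ between contractible chords of $\vee$-shaped Hamiltonians. Its definition, which uses no filling, is recalled in Section \ref{sec:RFH}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume {\rm(C1)} and {\rm(C2)}.
\begin{enumerate}[(a)]
\item Both $\RFH_*(\cL^{\tilde\sigma})$ and its equivariant version $\RFH_*^{\Z_d}(\cL^{\tilde\sigma})$, taken with respect to the deck group, are well-defined $\Z$-modules.
\item The module $\RFH_*^{\Z_d}(\cL^{\tilde\sigma})$ is isomorphic to the quantum homology $\QH_*(L^\sigma)$.
\item The triangle product makes both modules in {\rm(a)} into rings, and the isomorphism in {\rm(b)} is a ring isomorphism.
\end{enumerate}
\end{theorem}

This is the main theorem of Bae, Kang, and Kim \cite[Theorem 1.1]{BKK26}, except that they prove (c) under the further assumption $N_L>\frac12(n+1)$. Being well-defined means that the curves to be counted are regular and finite in number, that the counts satisfy the required algebraic identities, and that the result is independent of the auxiliary data.

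We deduce Theorem \ref{thm:main} from a statement at the chain level. In Section \ref{sec:QH} we describe a lift $\tQC$ of the quantum complex of $L$ to the cover $\cL$, which involves only holomorphic disks in $\Sigma$. It has subquotients $\tQC^{[a,b)}$ given by the area filtration.

\begin{theorem}\label{thm:chain}
Fix $a<b$ and regular data on $(\Sigma,L)$. For all sufficiently large $\vee$-shaped Hamiltonians $H$, the configurations counted by the Floer differential, the triangle product, and the continuation maps in the action window $(a,b)$ are regular and finite in number. Projection to $\Sigma$ induces a $\Z_d$-equivariant isomorphism of graded modules
\[
\FC_*^{(a,b)}(H)\cong\tQC_*^{[a,b)}.
\]
It carries the Floer differential and the triangle product to the differential and product of $\tQC$, and it carries the continuation maps to the identity.
\end{theorem}

\subsection{Method and earlier work}

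The proof in \cite{BKK26} first constructs the Floer theory of $\R\times\cL$. Curves escaping to the negative end are excluded by SFT compactness and index inequalities, separately for strips, continuation strips, and triangles. The vertical directions are treated with asymptotic winding numbers. The comparison with $\QH_*(L^\sigma)$ then takes two steps: a disk in $\Sigma$ is lifted to a holomorphic curve in $\R\times Y$, and that curve is deformed to a Floer curve.

We reverse the order and compare first. Once the rigid curves correspond, the algebraic identities follow from those in the base, and one-dimensional moduli spaces in $\R\times Y$ never have to be studied. We also pass from the disk to the Floer curve in one step. The analysis consists of a linear statement (Lemma \ref{lem:linear}), which gives uniqueness, regularity, and signs, and an a priori bound (Proposition \ref{prop:scalar}), which gives existence for strips and triangles at once. No result of \cite{BKK26} is used.

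Several of the ideas are due to others. Solving the Floer equation in the fiber direction by a continuity method is due to Diogo and Lisi \cite{DL19a}. That method, the splitting of the linearized operator, and the reduction of continuation strips to an ODE all appear in \cite{BKK26}; see also \cite{DL19b,BKK24}. Related scalar equations of Kazdan--Warner type occur in \cite{AK22,Fra22}, and holomorphic lifts of disks are studied in \cite{KPS24}. Confining Floer curves by action estimates is a technique of Cieliebak and Oancea \cite{CO18}. For periodic orbits, Zhou \cite{Zho26} observed that action considerations make the stronger index condition imposed on products in \cite{Ueb19} unnecessary. The improvement in (c) is a Legendrian instance of that observation. Finally, $\tQC$ is a version of Damian's lifted Floer complex \cite{Dam12}; compare \cite{Kon17,KS18}.

\section{Lagrangian quantum homology}\label{sec:QH}

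\subsection{The quantum complex and its product}

We recall the theory of Biran and Cornea \cite{BC07,BC09}, with the orientations of Zapolsky \cite[Sections 4, 5, 7]{Zap15}. Fix a compatible almost complex structure $J$ on $\Sigma$ and a Morse--Smale pair $(f,Z)$ on $L$, with $Z$ negative gradient-like. For $x\in\cL$ and $k\in\Z$, write $x\cdot k:=\phi_R^{k/d}(x)\in\cL$. By Stokes' theorem, the boundary of a disk in $(\Sigma,L)$ of area $A$ lifts to paths in $\cL$ from $x$ to $\phi_R^{-A}(x)$. In particular,
\[
\Gamma:=d\cdot\omega(\pi_2(\Sigma,L))\subset\Z .
\]

Let $p\in\Crit f$ and $k\in\Gamma$. A \emph{cap} of $(p,k)$ is a disk $w:(\D,\partial\D,-1)\to(\Sigma,L,p)$ of area $-k/d$. Let $D_w$ be its Cauchy--Riemann operator, and let $D_w\#V$ be the restriction to sections whose value at $-1$ lies in $V$. Denote by $\fo(p,k)$ the orientation line of $D_w\#T_pW^u(p)$. It has degree
\begin{equation}\label{eq:degree}
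n-\ind\big(D_w\#T_pW^u(p)\big)=n-\ind_f(p)+2\tau_\Sigma k/d .
\end{equation}
Two caps differ by a disk $w_0$ of Maslov index zero, and their lines are identified by gluing on $D_{w_0}\#0$. This operator is oriented by the following rule. Deform its boundary condition to a constant loop, for which the operator is invertible. Take the canonical orientation if the $\Pin$-structure that $\sigma$ induces on this loop is trivial, and the opposite orientation otherwise. We set $\QC:=\bigoplus_{p,k}\fo(p,k)$.

A \emph{pearly tree} with one input is a chain of nonconstant $J$-holomorphic disks, possibly none, joined by flow lines of $Z$ and running from an output $p_0$ to an input $p_1$. A pearly tree with two inputs consists of a possibly constant disk with three boundary marked points, joined by such chains to $p_0,p_1,p_2$. Its three legs may use different Morse--Smale pairs. Trees are taken up to reparametrization. A tree $\bw$ with $m$ inputs has expected dimension
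\[
\ind_f(p_0)-\sum_{i=1}^m\ind_f(p_i)+\mu_L(\bw)+m-2,
\]
and is called \emph{rigid} if this number is zero. For generic data, which we call \emph{regular}, the cited works prove the following.

\begin{enumerate}[(Q1)]
\item Rigid trees are simple, regular, and finite in number. The only trees of negative expected dimension are the constant chains at critical points, whose expected dimension is $-1$.
\item Given $k_1,\dots,k_m\in\Gamma$, put
\begin{equation}\label{eq:area}
k_0=k_1+\dots+k_m-d\cdot\omega(\bw).
\end{equation}
Gluing the operators of a rigid tree $\bw$ to those of caps at its inputs, and deforming the incidence conditions, gives an isomorphism $C(\bw):\bigotimes_{i\geq1}\fo(p_i,k_i)\to\fo(p_0,k_0)$.
\item The sums of the $C(\bw)$ for $m=1$ and $m=2$ are a differential $\partial$ and a chain-level product $\star$. The homology $\QH_*(L^\sigma)$ is an associative unital ring which is independent of the data.
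\end{enumerate}

\subsection{The lifted quantum complex}

For $x\in\cL$ over $p\in\Crit f$ and $k\in\Gamma$, let $\fo(x,k)$ be a copy of $\fo(p,k)$, and set $\tQC:=\bigoplus_{x,k}\fo(x,k)$. The deck group permutes the summands freely.

Going counterclockwise around a tree $\bw$, along flow lines and boundary arcs, we obtain $m+1$ \emph{boundary paths} $p_0\rightsquigarrow p_1$, \dots, $p_m\rightsquigarrow p_0$ in $L$.

\begin{definition}\label{def:lift}
A \emph{lift} of $\bw$ is a choice of pairs $(x_i,k_i)$ over the $p_i$ such that \eqref{eq:area} holds and the boundary paths lift to paths in $\cL$
\[
x_0\rightsquigarrow x_1,\qquad x_i\cdot k_i\rightsquigarrow x_{i+1}\quad(1\leq i<m),\qquad x_m\cdot k_m\rightsquigarrow x_0\cdot k_0 .
\]
\end{definition}

Equivalently, we cap off the inputs and lift the boundary of the resulting cap of $(p_0,k_0)$, starting at $x_0$. In this form the definition applies to any configuration of disks, strips, and flow lines with any number of inputs. Two facts are immediate. For given $k_1,\dots,k_m$ there are exactly $d$ lifts, one for each $x_0$. The lifts of a broken configuration are the matching tuples of lifts of its pieces.

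Define $\partial$ and $\star$ on $\tQC$ by summing $C(\bw):\bigotimes_{i\geq1}\fo(x_i,k_i)\to\fo(x_0,k_0)$ over all lifts of all rigid trees.

\begin{lemma}\label{lem:lifted}
The conclusions of {\rm(Q3)} hold for $\tQC$. Moreover, the diagonal maps $\fo(p,k)\to\bigoplus_{x\in\cL\cap\pi^{-1}(p)}\fo(x,k)$ identify $\QC$ with the invariant subcomplex $\tQC^{\Z_d}$, compatibly with $\partial$ and $\star$.
\end{lemma}

\begin{proof}
The second assertion holds because each choice of $x_0$ belongs to exactly one lift.

The identities behind (Q3) are $\partial^2=0$, the Leibniz rule, and the chain map and homotopy relations for associativity, the unit, and changes of data. Each is proved by canceling in pairs the boundary points of compact one-dimensional moduli spaces in $(\Sigma,L)$. Along such a space the area is constant. The boundary paths vary continuously, also across broken configurations and flow lines of length zero, unless a nonconstant disk bubbles off to the side of a boundary arc. Deleting such a bubble would leave a configuration of expected dimension at most $1-N_L\leq-2$, and there is none, not even a constant one. Hence two boundary points that cancel have the same lifts, and each identity holds lift by lift. The unit is the image of the unit of $\QC$ under the diagonal map.
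\end{proof}

Since $\omega(\bw)\geq0$, both operations respect the filtration by $k$. Let $\tQC^{[a,b)}$ be the subquotient spanned by the summands with $a\leq k/d<b$. The product induces maps $\tQC^{[a,b)}\otimes\tQC^{[a,b)}\to\tQC^{[a+b,2b)}$.

\section{Lagrangian Rabinowitz Floer homology}\label{sec:RFH}

This section sets up the definitions of \cite{BKK26}, which follow the approach of \cite{CFO10,CO18}.

\subsection{Hamiltonians and chords}

Fix a small $\epsilon>0$. The directed set $\cH$ of $\vee$-shaped Hamiltonians, ordered pointwise, consists of the smooth functions $H=h(e^r)$ on $\R\times Y$ with $h(1)<0$ and with the following shape. For some $\eta\in(0,\frac\epsilon2)$ and some positive slope $\fs\notin\frac1d\Z$, the function $g(r):=h'(e^r)$ satisfies
\[
\begin{array}{c|c|c|c|c}
r\leq-\epsilon&-\epsilon<r<-\epsilon+\eta&-\epsilon+\eta\leq r\leq-\eta&|r|<\eta&r\geq\eta\\ \hline
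g=0&g'<0&g=-\fs&g'>0&g=\fs
\end{array}
\]
We have $X_H=g(r)R$, and a chord at level $r$ has action
\[
\cA(r):=e^rg(r)-h(e^r),\qquad\text{where }\;\cA'(r)=e^rg'(r).
\]

For $|\kappa|<\fs$, the equation $g(r)=\kappa$ has exactly one solution $r(\kappa)$ in $[-\frac\epsilon2,\infty)$. It lies in $(-\eta,\eta)$, so $g'(r(\kappa))>0$. The chords with ends on $\R\times\cL$ that enter the definition are
\[
(x,k):\;t\longmapsto\big(r(k/d),\phi_R^{kt/d}(x)\big),\qquad x\in\cL,\quad k\in\Z,\quad|k|<d\fs .
\]
For each $k$ they form a Morse--Bott family, identified with $\cL$. The action of $(x,k)$ is $\fa_H(k/d)$, where
\[
\fa_H(\kappa):=\cA(r(\kappa))=\max\{\kappa\rho-h(\rho)\mid\rho\geq e^{-\epsilon/2}\}
\]
by convexity. Thus $\fa_H(\kappa)>\kappa$, and $\fa_H(\kappa)$ increases with $\kappa$ and decreases with $H$.

On $[e^{-\epsilon/2},\infty)$, members of $\cH$ approximate $\fs|\rho-1|$ uniformly for arbitrarily large $\fs$. So, as $H$ increases through $\cH$, we have $\fa_H(\kappa)\to\kappa$ locally uniformly and $h(e^{-\epsilon/2})\to\infty$. This has two consequences. First, for fixed $a<b$ and all sufficiently large $H$,
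\begin{equation}\label{eq:window}
a<\fa_H(k/d)<b\iff a\leq k/d<b .
\end{equation}
Second, for fixed $\Lambda>0$, every sufficiently large $H$ is \emph{$\Lambda$-large}, by which we mean that
\begin{equation}\label{eq:large}
\fs>\Lambda,\qquad|\fa_H(\kappa)|\leq\Lambda+1\;\text{ for }|\kappa|\leq\Lambda,\qquad\cA(r)<-5\Lambda-6\;\text{ for }r\leq-\tfrac\epsilon2 .
\end{equation}
For the last condition, note that $\cA(r)\leq-h(e^{-\epsilon/2})$ when $r\leq-\frac\epsilon2$. In particular, the remaining chords of $H$ eventually lie below any given action window.

\subsection{Floer strips and triangles}

Let $J_Y$ be the almost complex structure on $\R\times Y$ which sends $\partial_r$ to $R$ and lifts $J$ to $\ker\alpha$. Let $S_1:=\R\times[0,1]$. Let $S_2$ be the strip $\R\times[-1,1]$ slit along $[0,\infty)\times\{0\}$, with holomorphic coordinate $\sqrt{s+it}$ at the tip of the slit. Then $S_m$ is a disk with one negative end $E_0$ of width $\ell_0=m$, and with $m$ positive ends $E_i$ of width $\ell_i=1$. The form $\dd t$ is smooth and closed on $S_m$, and it vanishes along $\partial S_m$.

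A \emph{Floer curve} is a map $(u,v):(S_m,\partial S_m)\to(\R\times Y,\R\times\cL)$ which solves
\[
\partial_s(u,v)+J_Y\big(\partial_t(u,v)-X_H\big)=0
\]
and converges on each $E_i$ to a chord $(x_i,k_i)$ of $\ell_iH$, after rescaling $t$. This chord lies at level $r(\kappa_i)$, where $\kappa_i:=k_i/(d\ell_i)$. For $m=2$ we take $H$ such that $2H\in\cH$.

The component of the equation in $\ker\alpha$ says that $w:=\pi\circ v$ is $J$-holomorphic. Having finite area, $w$ extends to the closed disk. The other two components are $\alpha(\partial_sv)=-\partial_tu$ and $\alpha(\partial_tv)=\partial_su+g(u)$. With the Hodge star $*\dd s=\dd t$, $*\dd t=-\dd s$, they read
\begin{equation}\label{eq:floer}
v^*\alpha=*\dd u+g(u)\,\dd t .
\end{equation}

A \emph{Floer tree} is defined in the same way as a pearly tree. The disks are replaced by Floer curves, and the flow lines are those of the lift of $Z$ to the families of chords. The strips must have nonconstant projections and are taken up to translation. When $m=2$, the strips in the output leg are those of $2H$.

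\subsection{The Floer complex}

A \emph{cap} of a contractible chord $(x,k)$ is a map $\hat x$ to $(\R\times Y,\R\times\cL)$ from a disk with one negative end, which agrees with the chord on that end. Choose a Cauchy--Riemann operator $D_{\hat x}$ which is the linearized Floer operator on the end, preserves the \emph{vertical} subbundle $\R\partial_r\oplus\R R\cong\C$, and induces on the quotient the operator of the projected disk. These choices form an affine space. As usual at Morse--Bott ends, the domain carries a small exponential weight and is enlarged by the asymptotic values in $T_x\cL$.

For $x$ over $\Crit f$, let $\fo_H(x,k)$ be the orientation line of $D_{\hat x}\#T_xW^u(x)$. Its degree is $n$ minus the index of this operator, which is the Robbin--Salamon grading used in \cite{BKK26}. The lines of different caps are identified by the rule of Section \ref{sec:QH}, applied to $\tilde\sigma$. A rigid Floer tree $\bv$ induces an isomorphism $C(\bv)$ by the procedure in (Q2).

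The module $\FC_*^{(a,b)}(H)$ is the sum of the lines $\fo_H(x,k)$ with action in $(a,b)$. Summing the $C(\bv)$ gives the Floer differential and the triangle product
\[
\FC^{(a,b)}(H)\otimes\FC^{(a,b)}(H)\longrightarrow\FC^{(a+b,2b)}(2H).
\]
For $H_+<H_-$, choose a nonincreasing homotopy $H_s$ through functions of the above shape, with arbitrary slopes, such that $H_s=H_\pm$ for $\pm s\geq1$. The continuation map counts chains between generators of equal degree in which exactly one strip solves the equation for $H_s$. This strip is not taken up to translation, and its projection may be constant. Finally,
\begin{equation}\label{eq:RFH}
\RFH_*(\cL^{\tilde\sigma}):=\varinjlim_{b\to\infty}\;\varprojlim_{a\to-\infty}\;\varinjlim_{H\in\cH}\;\mathrm H_*\big(\FC^{(a,b)}(H)\big).
\end{equation}
Only those $H$ that are large in terms of $(a,b)$ matter for the innermost limit.

The deck group permutes the summands of $\FC^{(a,b)}(H)$ freely, and $\RFH_*^{\Z_d}(\cL^{\tilde\sigma})$ is defined by using the quotient complexes in \eqref{eq:RFH}. Summing over orbits identifies each quotient with the invariant subcomplex, and the equivariant product is the product of invariant chains. Equivalently, one counts curves in $\R\times(Y/\Z_d)$.

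\section{Proof of the main results}

\subsection{The vertical operator}

We use the standard linear theory of Cauchy--Riemann operators on surfaces with strip-like ends; see for instance \cite[Sections 8 and 11]{Sei08}. Fix $q>2$. If the asymptotic operators are invertible, then such an operator is Fredholm from $W^{1,q}$ to $L^q$, its index is additive under gluing, and it is invertible when it is translation invariant. Moreover, a section which tends to zero on an end and has exponentially decaying image decays exponentially. The same holds for elements of the cokernel.

Let $S$ be a disk with one negative end and $m\in\{0,1,2\}$ positive ends. Call a smooth real $1$-form $\gamma$ on $S$ \emph{admissible} if on each end it converges uniformly to $c\,\dd t$ for some constant $c>0$. Define
\[
D_\gamma(\xi,\zeta):=\dd\zeta-*\dd\xi-\xi\gamma
\]
on pairs of real functions of class $W^{1,q}$ with $\zeta|_{\partial S}=0$. This is a Cauchy--Riemann operator acting on $\xi+i\zeta$. By \eqref{eq:floer}, the linearized Floer operator acts on vertical sections $\xi\partial_r+\zeta R$ as $D_{g'(u)\dd t}$.

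\begin{lemma}\label{lem:linear}
If $\gamma$ is admissible, then $D_\gamma$ is invertible.
\end{lemma}

\begin{proof}
An element of the kernel of an asymptotic operator satisfies $\xi'=0$ and $\zeta'=c\xi$, with $\zeta=0$ at both endpoints. It therefore vanishes, so $D_\gamma$ is Fredholm.

Let $\beta$ be a $1$-form in the cokernel, so that $\int\beta\wedge D_\gamma(\xi,\zeta)=0$ for all $(\xi,\zeta)$. It is smooth and decays exponentially. Varying $\zeta$ shows that $\beta$ is closed. Hence $\beta=\dd\psi$ for a function $\psi$ which has a limit on each end. Varying $\xi$ gives
\[
\dd{*}\dd\psi-\dd\psi\wedge\gamma=0,\qquad\partial_\nu\psi=0\;\text{ on }\partial S,
\]
where $\nu$ is the outer normal. The strong maximum principle and Hopf's lemma apply to this problem.

On a positive end, $\gamma(\partial_t)>0$ for all $s$ beyond some $s_0$. For $\delta>0$, the function $\psi-\delta s$ is a subsolution on $\{s\geq s_0\}$, satisfies the Neumann condition, and tends to $-\infty$. So it takes its maximum on $\{s=s_0\}$. Letting $\delta\to0$, we see that $\psi$ does too. If $\psi$ is nonconstant, its supremum over $S$ is not attained, and must therefore be its limit on the negative end. The same applies to its infimum, a contradiction. Thus $\beta=0$, and $D_\gamma$ is onto.

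The index $i_m$ of $D_\gamma$ depends only on $m$, and $i_m\geq0$ by surjectivity. The translation invariant operator $D_{\dd t}$ shows that $i_1=0$. Gluing gives $i_0+i_2=i_1$. Hence all three indices vanish.
\end{proof}

\subsection{Lifting of holomorphic disks}

From now on $S=S_m$ with $m\in\{1,2\}$, and $H$ is $\Lambda$-large.

\begin{prop}\label{prop:scalar}
Let $\theta$ be a smooth $1$-form on $S$ which vanishes along $\partial S$ and satisfies $\dd\theta\geq0$. Assume that on each end $E_i$ the form $\theta-\kappa_i\dd t$ decays exponentially with all derivatives, where $|\kappa_i|\leq\Lambda$. Then there is exactly one pair of smooth real functions $(u,y)$ such that
\begin{equation}\label{eq:scalar}
*\dd u+g(u)\,\dd t=\theta+\dd y,\qquad y|_{\partial S}=0,\qquad(u,y)\to(r(\kappa_i),0)\;\text{ on }E_i .
\end{equation}
\end{prop}

\begin{proof}
For functions $u$ and $u'$, write $g(u)-g(u')=c\,(u-u')$, where $c$ is the mean of $g'$ between $u'$ and $u$. If both functions tend to $r(\kappa_i)$ on $E_i$, then $c\to g'(r(\kappa_i))>0$. Taking $u'=r(\kappa_i)$, we find that a solution satisfies $D_{c\,\dd t}(u-r(\kappa_i),y)=\kappa_i\dd t-\theta$ on $E_i$, so it converges exponentially. The difference of two solutions thus lies in the kernel of an operator $D_{c\,\dd t}$ with $c\,\dd t$ admissible. It vanishes by Lemma \ref{lem:linear}.

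For existence, let $T$ be the set of $\lambda\in[0,1]$ for which the problem is solvable with $(\lambda\theta,\lambda\kappa_i)$ in place of $(\theta,\kappa_i)$. The constant pair $(r(0),0)$ shows that $0\in T$. Subtract from $u$ a function which depends smoothly on $\lambda$ and equals $r_i:=r(\lambda\kappa_i)$ on $E_i$. The problem becomes an equation on $W^{1,q}$ with linearization $D_{g'(u)\dd t}$. So $T$ is open, by Lemma \ref{lem:linear} and the implicit function theorem. To show that $T$ is closed, we bound a solution $u$ independently of $\lambda$.

\medskip\noindent\emph{Upper bound.} Differentiating the equation, and restricting it to $\partial S$, gives
\begin{equation}\label{eq:second}
\dd{*}\dd u+g'(u)\,\dd u\wedge\dd t=\lambda\,\dd\theta\geq0,\qquad\partial_\nu u=0 .
\end{equation}
By the maximum principle, $u\leq\max_ir_i<\frac\epsilon2$.

\medskip\noindent\emph{Lower bound.} By a \emph{block} we mean the part of an end over an $s$-interval of length one. We claim that
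\begin{equation}\label{eq:block}
\max_Qu\geq-\tfrac\epsilon2\quad\text{for every block }Q .
\end{equation}
The action form $\Theta:=e^u{*}\dd u+\cA(u)\,\dd t$ vanishes along $\partial S$. By \eqref{eq:second} and $\cA'=e^rg'$,
\[
\dd\Theta=e^u(\dd u\wedge*\dd u+\lambda\,\dd\theta)\geq0 .
\]
Stokes' theorem and \eqref{eq:large} give
\begin{equation}\label{eq:energy}
\int_S\dd\Theta=\sum_{i=1}^m\cA(r_i)-m\cA(r_0)\leq4(\Lambda+1).
\end{equation}
So the mean of $\Theta(\partial_t)=\partial_s(e^u)+\cA(u)$ over any cross-section of $E_i$ differs from its limit $\cA(r_i)$ by at most $4(\Lambda+1)$. It is therefore at least $-5\Lambda-5$. If $u\leq-\frac\epsilon2$ on a block, then the mean of $\partial_s(e^u)$ over that block is less than $1$, and the mean of $\cA(u)$ is less than $-5\Lambda-6$ by \eqref{eq:large}. This contradiction proves \eqref{eq:block}.

By \eqref{eq:second}, the positive function $U:=\frac\epsilon2-u$ solves a linear equation $\Delta U+B\cdot\nabla U=F$, in which $B$ and $F$ are bounded independently of $\lambda$ and $u$. The Neumann condition allows us to reflect this equation across $\partial S$. Harnack's inequality \cite[Theorems 8.17 and 8.18]{GT} then gives
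\[
\max_KU\leq C\big(\min_KU+1\big),
\]
with one constant $C$ for all blocks $K$ and for a fixed compact connected set $K$ containing a block and the complement of the ends. By \eqref{eq:block}, $\min_KU\leq\epsilon$ in each case. Hence $u$ is bounded independently of $\lambda$.

\medskip\noindent\emph{Passing to the limit.} Elliptic estimates for \eqref{eq:second} now bound all derivatives of $u$ uniformly. The equation and $y|_{\partial S}=0$ then bound $y$ and its derivatives. If a sequence in $T$ converges to $\lambda$, a subsequence of the solutions converges in $C^\infty_{\mathrm{loc}}$ to a pair $(u,y)$ which satisfies the equation for $\lambda$, the boundary condition, these bounds, and \eqref{eq:block}.

It remains to identify the limits on the ends. By \eqref{eq:energy} and Fatou's lemma, $\dd u\in L^2$, so $\dd u\to0$ on each end. Integrating the equation over a cross-section of $E_i$ eliminates $y$ and shows that $g(u)\to\lambda\kappa_i$. By \eqref{eq:block}, every accumulation value of $u$ on $E_i$ is at least $-\frac\epsilon2$. Hence $u\to r(\lambda\kappa_i)$. The equation now gives $\dd y\to0$, and so $y\to0$. Thus $T$ is closed, and $1\in T$.
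\end{proof}

A holomorphic disk with $m+1$ boundary marked points may be viewed as a map on $S_m$. Definition \ref{def:lift} applies to it, with the values at the marked points in the role of the $p_i$.

\begin{prop}\label{prop:lift}
Let $w$ be such a disk, and let $(x_i,k_i)$, $0\leq i\leq m$, be chords over its marked points with $|\kappa_i|\leq\Lambda$. A Floer curve over $w$ with these asymptotic chords exists if and only if they form a lift of $w$. In that case it is unique.
\end{prop}

\begin{proof}
Compactify $S$ to a disk with corners $\bar S$ by adding a segment to each end, with $e^{-\pi|s|/\ell_i}$ as a smooth coordinate. Then $w$ extends smoothly to $\bar S$.

The conditions on boundary paths in Definition \ref{def:lift} say that the chords, together with arcs in $\cL$, form a section of $w^*Y$ over $\partial\bar S$. The integral of $\alpha$ along this section is $(k_1+\dots+k_m-k_0)/d$. By Stokes' theorem, its degree in a trivialization of $w^*Y$ is this integral minus $\omega(w)$. So the section extends over $\bar S$ if and only if \eqref{eq:area} holds. This proves necessity.

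Given a lift, choose a smooth extension $v_0$. The form $\theta:=v_0^*\alpha$ satisfies the hypotheses of Proposition \ref{prop:scalar}: it vanishes along $\partial S$ because $\cL$ is Legendrian, $\dd\theta=w^*\omega\geq0$ because $w$ is holomorphic, and the decay follows from smoothness on $\bar S$. Every map $v$ over $w$ with the same boundary and asymptotic conditions is $\phi_R^y\circ v_0$ for a unique continuous function $y:\bar S\to\R$ vanishing on $\partial\bar S$. Since $v^*\alpha=\theta+\dd y$, the Floer equation \eqref{eq:floer} becomes \eqref{eq:scalar}.
\end{proof}

The first part of this proof also applies to a smooth disk with $m=0$. It shows that every cap of $(p,k)$ lifts, up to homotopy, to a cap of any chord $(x,k)$ over $p$, and that every cap of $(x,k)$ projects to a disk of area $-k/d$. Hence $(x,k)$ is contractible if and only if $k\in\Gamma$.

\subsection{Proof of Theorem \ref{thm:chain}}

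Put $\Lambda:=2\max\{|a|,|b|\}$. Take $H$ so large that $H$ and $2H$ are $\Lambda$-large, and that \eqref{eq:window} holds for $H$ with the window $(a,b)$ and for $2H$ with the window $(a+b,2b)$. The summands of $\FC^{(a,b)}(H)$ and of $\tQC^{[a,b)}$ are then indexed by the same pairs $(x,k)$.

\medskip\noindent\emph{Step 1: the curves correspond.}
A Floer tree projects to a pearly tree, and its asymptotic chords form a lift of that tree. Conversely, take a lifted pearly tree whose inputs and output lie in the given windows. The lift determines a chord at every marked point of every disk, and a lift of every flow line. Since areas are nonnegative, \eqref{eq:area} shows that these chords lie in the windows as well. For example, a chord $(x,k)$ in the first input leg of a tree with two inputs has $da<k_0-k_2\leq k\leq k_1<db$. By Proposition \ref{prop:lift}, each disk is covered by exactly one Floer curve with the prescribed chords. So projection is a bijection from Floer trees to lifted pearly trees.

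\medskip\noindent\emph{Step 2: regularity.}
The linearized operator $D$ of a Floer curve over $w$ preserves vertical sections, and so it fits into an exact sequence of Fredholm operators
\begin{equation}\label{eq:triple}
0\longrightarrow D_\gamma\longrightarrow D\longrightarrow D_w\longrightarrow0
\end{equation}
with $\gamma$ admissible. Here we identify, by removal of singularities, the kernel and cokernel of the quotient operator on $S$ with those of $D_w$ on the closed disk. The same holds for caps, for which we may choose the vertical part to be of the form $D_\gamma$.

By Lemma \ref{lem:linear}, $D_\gamma$ is invertible, and it remains so with a small exponential weight. Hence projection identifies the kernel and cokernel of $D$ with those of $D_w$. All incidence conditions are pulled back from $L$. It follows that a Floer tree has the same expected dimension as its projection, and is regular exactly when its projection is. By (Q1) and Step 1, the rigid Floer trees are regular and finite in number.

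\medskip\noindent\emph{Step 3: signs.}
For a cap $\hat x$ of $(x,k)$, the sequence \eqref{eq:triple} gives a degree-preserving isomorphism
\begin{equation}\label{eq:lines}
\fo_H(x,k)\longrightarrow\fo(p,k)=\fo(x,k),
\end{equation}
which commutes with deck transformations.

The isomorphism of determinant lines induced by \eqref{eq:triple} is continuous in families. It commutes with linear gluing, and with deformations of the incidence conditions, which affect only the quotient. When we glue the operators of a tree and its caps, each vertical operator that occurs is some $D_\gamma$ on a disk with one negative end, with $\gamma$ admissible. Admissible forms make up a convex set, so the subsequent deformations can be made within this class. By Lemma \ref{lem:linear}, the vertical operator is invertible throughout. Its determinant line is therefore canonically trivial and of even degree, and it contributes no sign. Thus \eqref{eq:lines} carries $C(\bv)$ to $C(\bw)$, where $\bw$ is the projection of $\bv$.

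We must also check that \eqref{eq:lines} is independent of the cap. A change of cap amounts to gluing on $D_{\tilde w_0}\#0$, for a disk $\tilde w_0$ in $(\R\times Y,\R\times\cL)$ with projection $w_0$. The vertical part of this operator is the invertible operator $\bar\partial\#0$ on $(\C,\R)$, and the glued vertical operator is again some $D_\gamma$. The boundary loop of $\tilde w_0$, with its $\Pin$-structure, is obtained from that of $w_0$ by adding a constant trivial line. Contracting only the second summand in the rule of Section \ref{sec:QH}, we see that the orientations defined by $\tilde\sigma$ and $\sigma$ correspond. So \eqref{eq:lines} commutes with changes of cap.

Steps 1--3 identify the differentials and the products.

\medskip\noindent\emph{Step 4: continuation maps.}
Let $H_+<H_-$ both be large as above. Project a continuation chain between generators of equal degree to $\Sigma$, and delete the projection of the continuation strip if it is constant. By \eqref{eq:degree} and \eqref{eq:area}, the result is a pearly tree of expected dimension $-1$. By (Q1), it is constant. So the chain is a single continuation strip in the fiber over a critical point, with the same label $(x,k)$ at both ends.

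Such a strip is a solution of \eqref{eq:scalar} with $\theta=\kappa\,\dd t$, $\kappa=k/d$, and with $g$ replaced by the function $g_s$ of $H_s$. Lemma \ref{lem:linear} shows as before that there is at most one solution, and that it is regular. To find it, take $y=0$ and solve
\[
u'(s)=\kappa-g_s(u(s)),\qquad u(s)=r_{H_-}(\kappa)\;\text{ for }s\leq-1 .
\]
The slope of $H_s$ is at least that of $H_+$, which exceeds $|\kappa|$. So the right-hand side is positive at $u=-\frac\epsilon2$ and negative at $u=\frac\epsilon2$. The solution stays between these values, and hence converges to $r_{H_+}(\kappa)$. Its projection is a constant disk, so by Step 3 it induces the identity of $\fo(x,k)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:chain} and Lemma \ref{lem:lifted}, for all large $H$ the Floer differential squares to zero, the triangle product is a chain map, and the continuation maps form a direct system of chain isomorphisms which respect the product. The innermost limit in \eqref{eq:RFH} is therefore defined and equals $\mathrm H_*(\tQC^{[a,b)})$. The maps between different windows are the obvious inclusions and projections.

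By \eqref{eq:degree}, $\tQC$ has only finitely many summands in each degree. Thus the other two limits stabilize degree by degree, and
\[
\RFH_*(\cL^{\tilde\sigma})\cong\mathrm H_*(\tQC).
\]
For inputs of given degrees, choose $b$ large and then $a$ much smaller than $-b$. The truncated product $\tQC^{[a,b)}\otimes\tQC^{[a,b)}\to\tQC^{[a+b,2b)}$ then agrees with the full product in the relevant degrees, so this isomorphism is multiplicative. By Lemma \ref{lem:lifted}, $\RFH_*(\cL^{\tilde\sigma})$ is an associative unital ring which is independent of the auxiliary data.

All these identifications are equivariant at the chain level. Applying the same argument to the invariant subcomplexes, and using the second assertion of Lemma \ref{lem:lifted}, we obtain ring isomorphisms
\[
\RFH_*^{\Z_d}(\cL^{\tilde\sigma})\cong\mathrm H_*(\tQC^{\Z_d})\cong\mathrm H_*(\QC)=\QH_*(L^\sigma).
\]
This proves (a), (b), and (c). \qed

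\begin{remark}
With $\Z_2$-coefficients, Step 3 can be omitted and no $\Pin$-structure is needed. Also, (Q1)--(Q3) hold for $N_L\geq2$, and (C2) was used only in the first assertion of Lemma \ref{lem:lifted}. The statements about $\RFH_*^{\Z_d}(\cL^{\tilde\sigma})$ therefore remain true when $N_L=2$. The proof relies on the circle symmetry of the data and does not address invariance under changes of the contact form or Legendrian isotopies, which is not part of Theorem \ref{thm:main}.
\end{remark}

\end{document}
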